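# The choiceless GCH holds at exactly every other level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We work in ZF. Let $\theta_\alpha$ be the supremum of the ordinals that are surjective images of $V_\beta$ for some $\beta<\alpha$. Suppose there is a nontrivial elementary embedding $V_{\alpha+1}\to V_{\alpha+1}$. We prove that if $\alpha$ is even, then $\theta_{\alpha+1}=\theta_\alpha^+$, as conjectured by Goldberg. If $\alpha$ is odd, we prove that there are $\theta_{\alpha+1}$ many measurable cardinals below $\theta_{\alpha+1}$. No fragment of the Axiom of Choice is assumed.

## 1. Introduction

Under the Axiom of Choice, $\theta_{\alpha+1}=|V_\alpha|^+$ for infinite $\alpha$, and GCH says that $\theta_{\alpha+1}=\theta_\alpha^+$ for all such $\alpha$. Computing the *Lindenbaum numbers* $\theta_\alpha$ is therefore a choiceless form of the generalized continuum problem.

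An infinite ordinal is *even* if it has the form $\gamma+2n$ with $\gamma$ a limit ordinal and $n<\omega$, and *odd* otherwise. Goldberg proposed that large cardinals beyond the Kunen inconsistency [K] give the continuum problem a periodic answer.

**Conjecture** ([G1, §4.1]). Suppose $\epsilon$ is even and there is a nontrivial elementary embedding $V_{\epsilon+1}\to V_{\epsilon+1}$. Then:

1. $\theta_\epsilon$ is a strong limit: it is not a surjective image of $P(\eta)$ for any $\eta<\theta_\epsilon$.
2. $\theta_{\epsilon+1}=\theta_\epsilon^+$.

For limit $\epsilon$ both clauses are easy theorems of ZF.

### Previous results

In this list $\epsilon$ is even, and all embeddings are nontrivial and elementary.

- If $j:V_{\epsilon+3}\to V_{\epsilon+3}$, then fewer than $\operatorname{crit}(j)$ regular cardinals lie between $\theta_{\epsilon+2}$ and $\theta_{\epsilon+3}$ [G1, §4.2].
- If $j:V\to V$, then for all sufficiently large $\epsilon$, clause 1 holds and $\theta_{\epsilon+1}$ is a surjective image of $P(\theta_\epsilon)$ [G3]. This and the preceding result are the best bounds toward clause 2 known to us.
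- If $j:V_{\epsilon+2}\to V_{\epsilon+2}$, and local forms of Collection and $\operatorname{crit}(j)$-Dependent Choice hold, then $\theta_{\epsilon+2}$ is a strong limit and a limit of regular cardinals [G1, §4.3]. Goldberg asked there whether these hypotheses make it a limit of measurable cardinals. The model for this question is Woodin's theory of $L(V_{\lambda+1})$ under ZFC + $I_0$ [W].
- If $j:V\to V$, then there is a proper class of measurable cardinals [G2]. The proof uses embeddings of arbitrarily high ranks to simulate choice.

### New results

**Main Theorem (ZF).** Suppose there is a nontrivial elementary embedding $V_{\alpha+1}\to V_{\alpha+1}$.

**(A)** If $\alpha$ is even, then $\theta_{\alpha+1}=\theta_\alpha^+$.

**(B)** If $\alpha$ is odd, then the measurable cardinals below $\theta_{\alpha+1}$ have order type $\theta_{\alpha+1}$.

Here an uncountable cardinal $\mu$ is *measurable* if it carries a nonprincipal $\mu$-complete ultrafilter. Measurable cardinals are regular in ZF. Those we construct carry normal ultrafilters.

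Part (A) proves clause 2 of the conjecture under exactly the conjectured hypothesis. Part (B) answers Goldberg's question on measurable cardinals, and does so without Collection or Dependent Choice.

If $j:V\to V$ is nontrivial and elementary, and $\lambda$ is the supremum of its critical sequence, then every $V_\beta$ with $\beta\ge\lambda$ has a nontrivial elementary self-embedding (see [GS], [G2]). The Main Theorem and [G3] therefore give the following.

**Corollary 1.** Suppose $j:V\to V$ is nontrivial and elementary, with critical supremum $\lambda$. Then for every $\alpha\ge\lambda$,
$$\theta_{\alpha+1}=\theta_\alpha^+\iff\alpha\text{ is even}.$$
Both clauses of the conjecture hold for all sufficiently large even ordinals.

We do not prove clause 1 from the local hypothesis alone. We do obtain its analogue for injections.

**Corollary 2.** Under the hypothesis of (B), for every $\eta<\theta_{\alpha+1}$, some $\mu<\theta_{\alpha+1}$ does not inject into $P(\eta)$.

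*Proof.* Take a measurable $\mu\in(\eta,\theta_{\alpha+1})$ and a sequence $\langle a_\xi:\xi<\mu\rangle$ of subsets of $\eta$. For each $\beta<\eta$, the truth value of $\beta\in a_\xi$ is constant almost everywhere. By $\mu$-completeness, $a_\xi$ is constant almost everywhere. ∎

Schlutzenberg [S1] showed that an embedding $V_{\lambda+2}\to V_{\lambda+2}$ is consistent with ZF relative to ZFC + $I_0$. A preprint of McCallum [M] claims to refute embeddings $V_{\lambda+3}\to V_{\lambda+3}$ in ZF. We neither use nor assess that claim.

### Method

There are two main ideas. First, a surjection onto an ordinal fixed by $j$ can be replaced by a surjection that is itself fixed by $j$ (§3).

Second, we build a long sequence of filters $F_\alpha$ such that, whenever $j(\alpha)>\alpha$, one member of $F_{j(\alpha)}$ lies inside $j(A)$ for every $A\in F_\alpha$. It follows that if $j$ moves $\alpha$, then $j$ moves the completeness of $F_\alpha$. Hence few of the filters can have the same completeness (§§4–5). This produces highly complete filters without a coding lemma or a choice principle, and proves (B). Part (A) follows from (B) and the first idea (§6).

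## 2. Preliminaries

For infinite $\beta$, we write $\langle x,y\rangle$ for the Quine–Rosser pair. It gives a bijection $V_\beta\times V_\beta\to V_\beta$ that is definable without parameters.

Let $\mathcal H_{\beta+1}$ be the union of all transitive sets that are surjective images of $V_\beta$. It is transitive, it has $V_\beta$ as an element, and its ordinals are those below the cardinal $\theta_{\beta+1}$. It is closed under subsets, pairs, unions and Cartesian products. If $A,B\in\mathcal H_{\beta+1}$, then every function $A\to B$ or $A\to P(B)$ belongs to $\mathcal H_{\beta+1}$. Consequently it computes cardinals, cofinalities, order types, wellfoundedness and ranks correctly.

We never assume Replacement or Collection in these structures. Recursions are carried out in $V$. When the resulting sequence belongs to the structure, it is definable there as the unique solution of the recursion.

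The proof of the Main Theorem uses two results from the literature.

**Fact 1** ([G1, §2.4]). Every elementary embedding $V_{\beta+1}\to V_{\beta+1}$, with $\beta$ infinite, extends to an elementary embedding $\mathcal H_{\beta+1}\to\mathcal H_{\beta+1}$.

**Fact 2** (Goldberg and Schlutzenberg; [GS], [G1, §3.2]). If $\epsilon$ is even, every elementary embedding $V_{\epsilon+1}\to V_{\epsilon+1}$ is definable over $V_{\epsilon+1}$ from a parameter.

### Standing notation

Let $\epsilon$ be even, and put
$$X=V_{\epsilon+1},\qquad\Theta=\theta_{\epsilon+2}.$$
Let $\mathcal H$ be $\mathcal H_{\epsilon+2}$ or $\mathcal H_{\epsilon+3}$. Let $j:\mathcal H\to\mathcal H$ be the extension of a nontrivial elementary self-embedding of $V_{\epsilon+2}$ or $V_{\epsilon+3}$, respectively. The second case is needed only in §6.

Write $j^n$ for the $n$-fold composite of $j$, and set
$$\kappa=\operatorname{crit}(j),\qquad\kappa_n=j^n(\kappa),\qquad\lambda=\sup_n\kappa_n.$$

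Call $x\in\mathcal H$ **fixed** if $j(x)=x$. Any element of $\mathcal H$ definable over $\mathcal H$ from fixed parameters is fixed. The objects $\epsilon$, $X$ and $\lambda$ are fixed, and $\omega<\kappa<\lambda\le\epsilon<\Theta$.

We use three elementary observations.

**(P1)** A fixed ordinal below $\lambda$ is below $\kappa$.

**(P2)** A set of ordinals $B\in\mathcal H$ satisfies $j(B)=j[B]$ if and only if $\operatorname{ot}(B)<\kappa$. In particular, a fixed set of fixed ordinals has order type less than $\kappa$.

Indeed, let $\pi$ be the increasing enumeration of $B$. If $\operatorname{ot}(B)<\kappa$, then $j(\pi)=j\circ\pi$. Otherwise $j(\pi)(\kappa)\in j(B)\setminus j[B]$.

**(P3)** If $c$ is a function on a set of ordinals $B$, and each fiber of $c$ has order type at most $\tau$, then $B$ injects into $c[B]\times\tau$.

For this, send $\beta$ to $c(\beta)$ together with the position of $\beta$ in its fiber.

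Finally, there is a fixed operation $X\times X\to X$, written $(u,x)\mapsto u\cdot x$, such that each of the following maps has the form $x\mapsto u\cdot x$ for some $u\in X$:

- the map $j\restriction X$;
- every constant map $X\to X$;
- the map $x\mapsto\langle w,x\rangle$, for every $w\in X$.

To define it, use Fact 2 to take a formula $\psi(v,x,y)$ that defines $j\restriction X$ over $X$ for some value of $v$. Let $\langle0,v\rangle\cdot x$ be the unique $y$ with $X\models\psi(v,x,y)$, if there is one. Put $\langle1,v\rangle\cdot x=v$ and $\langle2,v\rangle\cdot x=\langle v,x\rangle$. In all other cases let the value be $\varnothing$. This operation is definable from $X$, so it is fixed.

## 3. Fixed surjections

The next lemma is related to Woodin's construction of fixed subsets of $V_{\lambda+1}$ [W, Lemma 6]. Its first step is a form of the eventual stability of ordinals under iterates of $j$ (see [S2]).

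**Lemma 3.** Let $A=V_{\beta+1}\in\mathcal H$ be fixed, where $\beta\ge\lambda$. If a fixed ordinal $\nu\in\mathcal H$ is a surjective image of $A$, then there is a fixed surjection $g:A\to\nu$.

*Proof.* Take any surjection $f:A\to\nu$, and let $k=j\restriction(A\cup\nu)$. Since $k$ maps $A\cup\nu$ into itself, $k\in\mathcal H$. Put $f_n=j^n(f)$ and $k_n=j^n(k)$. Each $f_n$ maps $A$ onto $\nu$, and each $k_n$ maps $A$ into $A$ and $\nu$ into $\nu$.

The sequences $\langle f_n\rangle_{n<\omega}$, $\langle k_n\rangle_{n<\omega}$ and $\langle\kappa_n\rangle_{n<\omega}$ belong to $\mathcal H$, and $j$ shifts each of them by one place.

For all $a\in A$ we have $f_1(k_0(a))=k_0(f_0(a))$. Applying $j^n$ to this statement gives
$$f_{n+1}(k_n(a))=k_n(f_n(a))\qquad\text{for all }a\in A.\tag{1}$$

We claim that each $\xi<\nu$ satisfies $k_n(\xi)=\xi$ for all sufficiently large $n$. The set of counterexamples is unchanged by shifting $\langle k_n\rangle_n$, so it is fixed. If it had a least element $\xi$, then $\xi$ would be fixed, so $k_0(\xi)=\xi$. Applying $j^n$ would give $k_n(\xi)=\xi$ for every $n$, a contradiction.

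For $a\in A$ and $\zeta<\lambda$, put $(a)_\zeta=\{y\in V_\beta:\langle\zeta,y\rangle\in a\}$. Let $g(a)$ be the eventual value of
$$\big\langle f_n\big((a)_{\kappa_n}\big):n<\omega\big\rangle$$
if this sequence is eventually constant, and let $g(a)=0$ otherwise. Shifting $\langle f_n\rangle_n$ and $\langle\kappa_n\rangle_n$ simultaneously does not change this function. Hence $j(g)=g$.

To see that $g$ is onto, let $\xi<\nu$. Take $N$ such that $k_n(\xi)=\xi$ for all $n\ge N$, and take $a_N\in A$ with $f_N(a_N)=\xi$. Define $a_{n+1}=k_n(a_n)$ for $n\ge N$. By (1), $f_n(a_n)=\xi$ for all $n\ge N$. Thus $g(a)=\xi$ for
$$a=\{\langle\kappa_n,y\rangle:n\ge N,\ y\in a_n\}.\qquad∎$$

## 4. Filters from boundedness

A **family** is a sequence $\mathcal S=\langle S_w:w\in X\rangle$ of subsets of $X$, at least one of which is empty. Every family belongs to $\mathcal H$. We associate a filter with each family, in the spirit of the classical boundedness arguments under determinacy.

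Define a relation on $X$ by
$$y\prec\langle w,x\rangle\iff y=t\cdot x\text{ for some }t\in S_w.$$
Let $Q$ be its wellfounded part: the least subset of $X$ that contains a point whenever it contains all of that point's predecessors. For $x\in Q$, let
$$|x|=\sup\{|y|+1:y\prec x\}.$$
These ranks form an ordinal $\delta<\Theta$. Since some $S_w$ is empty, $\delta>0$.

Call $t\in X$ a **code** if there is a nondecreasing function $\hat t:\delta\to\delta$ such that, for all $x\in Q$,
$$t\cdot x\in Q\quad\text{and}\quad|t\cdot x|=\hat t(|x|).$$
The function $\hat t$ is then unique. Let $K$ be the set of codes. Every constant function $\delta\to\delta$ has a code.

**Lemma 4.** If $S_w\subseteq K$, there is a code $u$ such that $\hat u(\beta)>\hat t(\beta)$ for all $t\in S_w$ and $\beta<\delta$.

*Proof.* Take $u$ with $u\cdot x=\langle w,x\rangle$ for all $x$. If $x\in Q$, all predecessors of $\langle w,x\rangle$ lie in $Q$. So $u\cdot x\in Q$, and
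$$|u\cdot x|=\sup\{\hat t(|x|)+1:t\in S_w\}.$$
The right side is a nondecreasing function of $|x|$. ∎

For $t\in K$, put
$$C_t=\{\beta<\delta:\operatorname{cf}(\beta)=\omega\text{ and }\hat t[\beta]\subseteq\beta\}.$$
Let $F$ be the filter on $\delta$ generated by these sets. We allow $F$ to be improper. The constant codes show that $\delta\setminus(\beta+1)\in F$ for every $\beta<\delta$.

We attach two ordinals to $F$.

- **Completeness.** If $F$ is proper, let $m$ be the least length of a sequence of members of $F$ whose intersection is not in $F$. Then $m$ is an infinite cardinal and $m\le\delta$. If $F$ is improper, put $m=0$.
- **Saturation.** Call a set *positive* if it meets every member of $F$. For $h:\delta\to\delta$, let $\operatorname{Pos}(h)$ be the set of $\xi<\delta$ such that $h^{-1}\{\xi\}$ is positive. Let $s$ be the supremum of $\operatorname{ot}(\operatorname{Pos}(h))$ over all such $h$.

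The objects $Q,|\cdot|,\delta,K,m,s$ belong to $\mathcal H$ and are uniformly definable there from $\mathcal S$ and fixed parameters. The filter $F$ need not belong to $\mathcal H$, but membership in it is definable in the same way.

The following lemma adapts Woodin's fixed-point argument (see [W] and [G1, §5]).

**Lemma 5.** If $\mathcal S$ is fixed, then $s<\kappa$.

*Proof.* The set $Q$, its rank function and $\delta$ are fixed. Take $t$ with $t\cdot x=j(x)$ for all $x\in X$. For $x\in Q$ we have $j(x)\in Q$ and $|j(x)|=j(|x|)$. Thus $t$ is a code, and $\hat t=j\restriction\delta$.

Every $\beta\in C_t$ is fixed, because $\operatorname{cf}(\beta)=\omega$ gives $j(\beta)=\sup j[\beta]\le\beta$. Hence, for any $h:\delta\to\delta$, the functions $j(h)$ and $j\circ h$ agree on $C_t\in F$. It follows that
$$j(\operatorname{Pos}(h))=\operatorname{Pos}(j(h))=\operatorname{Pos}(j\circ h)=j[\operatorname{Pos}(h)].$$
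By (P2), $\operatorname{ot}(\operatorname{Pos}(h))<\kappa$. So $s\le\kappa$. Since $s$ is fixed, $s<\kappa$. ∎

**Lemma 6.** Suppose the pointwise image $j[K]$ is one of the sets in the family $j(\mathcal S)$. Then $j(m)>m$. If also $s<\kappa$, then $m$ is measurable and carries a normal ultrafilter.

*Proof.* Use primes for the objects associated with $j(\mathcal S)$. Thus $\delta'=j(\delta)$ and $K'=j(K)$. For $A\subseteq\delta$, we have $A\in F$ if and only if $j(A)\in F'$. For $t\in K$, the function coded by $j(t)\in K'$ is $j(\hat t)$.

Apply Lemma 4 to the set $j[K]\subseteq K'$ in the family $j(\mathcal S)$. We obtain $u\in K'$ such that
$$\hat u(\beta)>j(\hat t)(\beta)\qquad\text{for all }t\in K,\ \beta<\delta'.\tag{2}$$
Put $C=C'_u\in F'$. By (2), $C\subseteq j(C_t)$ for every $t\in K$. Therefore
$$C\subseteq j(A)\qquad\text{for every }A\in F.\tag{3}$$

*The filter $F$ is proper.* Applying (2) to constant codes gives
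$$j(\beta)<\hat u(0)<j(\delta)\qquad\text{for all }\beta<\delta.$$
So $\delta$ is neither a successor ordinal nor of cofinality $\omega$. Given codes $t_1,\dots,t_r$, put $\beta_0=0$ and
$$\beta_{n+1}=\max\{\beta_n,\hat t_1(\beta_n),\dots,\hat t_r(\beta_n)\}+1.$$
Then $\sup_n\beta_n<\delta$. Since the coded functions are nondecreasing, this supremum belongs to $C_{t_1}\cap\dots\cap C_{t_r}$.

*The cardinal $m$ is moved.* By the minimality of $m$, there is a decreasing sequence $\langle A_\xi:\xi<m\rangle$ in $F$ whose intersection $A$ is not in $F$. Suppose $j(m)=m$. Then $j[m]$ is cofinal in $j(m)$, so by (3),
$$j(A)=\bigcap_{\xi<m}j(A_\xi)\supseteq C.$$
This gives $j(A)\in F'$ and hence $A\in F$, a contradiction. Thus $j(m)>m$. In particular, $m$ is uncountable.

*Measurability.* Assume $s<\kappa$. Since $j(A)\notin F'$, there is some $\zeta\in C\setminus j(A)$. Define
$$D=\{B\subseteq\delta:\zeta\in j(B)\}.$$
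This is an ultrafilter. It extends $F$ by (3), and $A\notin D$.

To show that $D$ is $m$-complete, it suffices to show that every $h:\delta\to\mu$ with $\mu<m$ has a fiber in $D$. Each nonpositive fiber has its complement in $F$. As $F$ is $m$-complete,
$$h^{-1}[\operatorname{Pos}(h)]\in F\subseteq D.$$
So $j(h)(\zeta)\in j(\operatorname{Pos}(h))$. Since $s<\kappa$, (P2) gives $j(h)(\zeta)=j(\xi)$ for some $\xi\in\operatorname{Pos}(h)$. Then $h^{-1}\{\xi\}\in D$, as required.

Some function $\delta\to m$ has no fiber in $D$: send $\beta\notin A$ to the least $\xi$ with $\beta\notin A_\xi$, and send the members of $A$ to $0$. Among all $h:\delta\to m$ with no fiber in $D$, take one with $j(h)(\zeta)$ least. Then
$$U=\{B\subseteq m:h^{-1}[B]\in D\}$$
is a nonprincipal $m$-complete ultrafilter on $m$.

If $r:m\to m$ is regressive on a set in $U$, then $j(r\circ h)(\zeta)<j(h)(\zeta)$. By minimality, $r\circ h$ has a fiber in $D$, so $r$ is constant on a set in $U$. Thus $U$ is normal. ∎

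## 5. Proof of part (B)

Write the odd ordinal in the Main Theorem as $\epsilon+1$. We must show that the measurable cardinals below $\Theta$ have order type $\Theta$. In this section $\alpha$ is a variable.

A **system of length $\rho<\Theta$** is a sequence $\langle p_\alpha:\alpha<\rho\rangle$ in which $p_\alpha$ is a surjection from $X$ onto $\alpha+1$. Given a system, define families $\mathcal S^\alpha$, with code sets $K_\alpha$, by recursion:
$$
S^\alpha_{\langle u,b\rangle}=
\begin{cases}
\{u\cdot t:t\in K_{p_\alpha(b)}\}&\text{if }p_\alpha(b)<\alpha,\\
\varnothing&\text{if }p_\alpha(b)=\alpha.
\end{cases}
$$
Let $m(\alpha)$ and $s(\alpha)$ be the ordinals associated with $\mathcal S^\alpha$ in §4.

Stage $\alpha$ depends only on $\langle p_\beta:\beta\le\alpha\rangle$. Both the system and the function $\langle K_\alpha:\alpha<\rho\rangle:\rho\to P(X)$ belong to $\mathcal H$. The construction is therefore definable over $\mathcal H$ from the system and fixed parameters.

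**Lemma 7.** For a fixed system of length $\rho<\Theta$, the following hold.

1. $s(\alpha)<\lambda$ for every $\alpha<\rho$.
2. Every fiber of $\alpha\mapsto m(\alpha)$ has order type less than $\lambda$.
3. If $j(\alpha)>\alpha$ and $s(\alpha)<\kappa$, then $m(\alpha)$ is measurable.

*Proof.* The ordinal $\rho$ is fixed, and $j(\mathcal S^\alpha)=\mathcal S^{j(\alpha)}$ for all $\alpha<\rho$.

If $\alpha$ is fixed, Lemma 5 gives $s(\alpha)<\kappa$. The least counterexample to statement 1 would be fixed, so there is no counterexample.

Suppose $j(\alpha)>\alpha$. Take $b$ with $p_{j(\alpha)}(b)=\alpha$, and take $u$ with $u\cdot x=j(x)$ for all $x\in X$. Then
$$S^{j(\alpha)}_{\langle u,b\rangle}=j[K_\alpha].$$
So Lemma 6 applies to $\mathcal S^\alpha$. This proves statement 3, and also shows that
$$m(\alpha)\text{ is fixed}\ \Longrightarrow\ \alpha\text{ is fixed}.\tag{4}$$

If statement 2 fails, let $\mu$ be least such that $B=\{\alpha<\rho:m(\alpha)=\mu\}$ has order type at least $\lambda$. Then $\mu$ and $B$ are fixed. By (4), every element of $B$ is fixed. This contradicts (P2). ∎

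We first apply Lemma 7 to a system that is built from its own values $m(\alpha)$.

**Lemma 8.** $\Theta$ is a limit cardinal.

*Proof.* Suppose $\Theta=\mu^+$ for a cardinal $\mu$. As the largest cardinal that is a surjective image of $X$, $\mu$ is fixed. So the ordinal product $\nu=\lambda\cdot(\mu+1)$ is fixed, and $\nu+1<\Theta$. By Lemma 3, take a fixed surjection $q:X\to\nu+1$.

We recursively build a system together with an injection $i$ into $\nu$. Suppose $\alpha<\Theta$, and suppose $\langle p_\beta:\beta<\alpha\rangle$ and the injection $i\restriction\alpha$ have been defined. Put
$$
p_\alpha(b)=
\begin{cases}
\beta&\text{if }\beta<\alpha\text{ and }i(\beta)=q(b),\\
\alpha&\text{if there is no such }\beta.
\end{cases}
$$
This maps $X$ onto $\alpha+1$, because $q$ maps onto $\nu+1$ and $i$ omits the value $\nu$.

Now $m(\alpha)$ is determined. It is zero or a cardinal below $\Theta$, so $m(\alpha)\le\mu$. Let
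$$n(\alpha)=\operatorname{ot}\{\beta<\alpha:m(\beta)=m(\alpha)\}.$$
If $n(\alpha)\ge\lambda$, stop. Otherwise put
$$i(\alpha)=\lambda\cdot m(\alpha)+n(\alpha)<\nu.$$
This keeps $i$ injective, because $n$ is strictly increasing on each fiber of $m$.

There is no injection $\Theta\to\nu$, so the recursion stops at some $\rho<\Theta$. The sequences constructed up to that stage belong to $\mathcal H$. They are definable there, from the fixed parameters, as the unique run of the recursion that stops. Hence $\langle p_\alpha:\alpha\le\rho\rangle$ is a fixed system. Lemma 7(2) gives $n(\rho)<\lambda$, a contradiction. ∎

Under Choice, $\Theta=|X|^+$. So Lemma 8 also gives a proof of Kunen's theorem.

**Proof of (B).** Let $\lambda\le\beta<\Theta$, and take a surjection $f:X\to\beta$. The maps $j^n(f)$ together give a surjection from $\omega\times X$ onto $\beta^*=\sup_n j^n(\beta)$. Thus $\beta^*<\Theta$, and $\beta^*$ is fixed.

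Let $\tau$ be the least cardinal above $\beta^*$, and let $\rho=\tau^+$. By Lemma 8 both are below $\Theta$, and both are fixed. It suffices to find $\tau$ many measurable cardinals below $\Theta$.

By Lemma 3, take a fixed surjection $p:X\to\rho$. Setting $p_\alpha(b)=\min\{p(b),\alpha\}$ gives a fixed system of length $\rho$.

By Lemma 7(1), $s$ maps $\rho$ into $\lambda$. Since $\rho$ does not inject into $\lambda\times\tau$, (P3) shows that some fiber of $s$ has order type at least $\tau$. Let $\sigma$ be the least value with such a fiber. Then $\sigma$ is fixed, so $\sigma<\kappa$ by (P1).

Let $\pi:\tau\to\rho$ enumerate the first $\tau$ elements of this fiber in increasing order. The function $\pi$ is fixed, so $j(\pi(\xi))=\pi(j(\xi))$. For each $\xi<\tau$, the ordinal $\lambda\cdot\xi+\kappa$ is below $\tau$ and is moved by $j$. Hence
$$B=\{\pi(\lambda\cdot\xi+\kappa):\xi<\tau\}$$
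has cardinality $\tau$, and every $\alpha\in B$ satisfies $j(\alpha)>\alpha$ and $s(\alpha)<\kappa$.

By Lemma 7(3), $m[B]$ consists of measurable cardinals below $\Theta$. By Lemma 7(2) and (P3), $B$ injects into $m[B]\times\lambda$. Since $\tau>\lambda$ is a cardinal, $|m[B]|=\tau$. ∎

## 6. Proof of part (A)

Let $\alpha$ be the even ordinal in the Main Theorem. Every ordinal below $\theta_\alpha$ is the length of a prewellordering coded in $V_\alpha$. So $V_\alpha$ maps onto $\theta_\alpha$. Since $\theta_{\alpha+1}$ is a cardinal, $\theta_{\alpha+1}\ge\theta_\alpha^+$.

If $\alpha$ is a limit ordinal, the reverse inequality is known [G1], and we recall the argument. Given a surjection $f:V_\alpha\to\nu$, partition $\nu$ according to the least $\beta<\alpha$ for which a point lies in $f[V_\beta]$. Each piece has order type at most $\theta_\alpha$, and $\alpha\le\theta_\alpha$. By (P3), $\nu<\theta_\alpha^+$.

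Now suppose $\alpha=\epsilon+2$. Use the standing notation with $\mathcal H=\mathcal H_{\epsilon+3}$, and put $W=V_{\epsilon+2}=P(X)$. The set $W$ is fixed. The restriction $j\restriction W$ is a nontrivial elementary self-embedding of $W$, so (B) applies to $\Theta$.

Assume toward a contradiction that $W$ maps onto $\nu=\Theta^+$. Then $\Theta$ and $\nu$ belong to $\mathcal H$ and are fixed. By Lemma 3, there is a fixed surjection
$$g:W\to\nu.$$

**Step 1: small covering sets.** This step uses the covering idea of [G1, §§3.2 and 4.2]. For $A\in W$ and $u\in X$, put
$$A_u=\{x\in X:u\cdot x\in A\},\qquad\Sigma(A)=\{g(A_u):u\in X\}.$$
The set $\Sigma(A)\subseteq\nu$ is a surjective image of $X$, so its order type is less than $\Theta$. The function $\Sigma:W\to P(\nu)$ belongs to $\mathcal H$ and is fixed.

If $u\cdot x=j(x)$ for all $x\in X$, then $(j(A))_u=A$. Therefore
$$g(A)\in\Sigma(j(A))=j(\Sigma(A))\qquad\text{for every }A\in W.\tag{5}$$

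**Step 2: a uniform bound on a large set.** Define a fixed function $r:\nu\to\Theta$ by
$$r(\xi)=\min\{\operatorname{ot}(\Sigma(A)):g(A)=\xi\}.$$
Since $\nu$ does not inject into $\Theta\times\Theta$, (P3) shows that some fiber of $r$ has order type at least $\Theta$. Let $\eta<\Theta$ be the least value with such a fiber. Let $\pi:\Theta\to\nu$ enumerate the first $\Theta$ elements of that fiber in increasing order. Both $\eta$ and $\pi$ are fixed.

**Step 3: a discontinuity above the bound.** By (B), the regular cardinals in $(\eta,\Theta)$ have order type $\Theta$. Their increasing enumeration is fixed. Let $\gamma$ be the one with index $\kappa$. Then $j(\gamma)$ is the one with index $j(\kappa)$, so it is a regular cardinal in $(\gamma,\Theta)$. Consequently
$$\zeta=\sup j[\gamma]<j(\gamma).$$

Since $r(\pi(\zeta))=\eta$, there is $A\in W$ with
$$g(A)=\pi(\zeta)\quad\text{and}\quad\operatorname{ot}(\Sigma(A))=\eta.$$
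The set
$$B=\{\beta<\gamma:\pi(\beta)\in\Sigma(A)\}$$
has order type at most $\eta<\gamma$. As $\gamma$ is regular, $B\subseteq\beta_0$ for some $\beta_0<\gamma$. Then $j(B)\subseteq j(\beta_0)\le\zeta$, so $\zeta\notin j(B)$.

On the other hand, $\pi$ is fixed, so
$$j(B)=\{\beta<j(\gamma):\pi(\beta)\in j(\Sigma(A))\}.$$
By (5), $\pi(\zeta)=g(A)\in j(\Sigma(A))$. Hence $\zeta\in j(B)$, a contradiction.

Thus $W$ does not map onto $\Theta^+$, and $\theta_{\epsilon+3}=\theta_{\epsilon+2}^+$. This completes the proof of the Main Theorem. ∎
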